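\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\title{A characterization of Guichard nets and their coordinate surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{11cm}\small
\textbf{Abstract.} Szewieczek proved that a Guichard net is a G-system and that its coordinate surfaces are G-surfaces. We find the exact converse of both statements. Every G-system is a Guichard net up to reparametrization. Every analytic regular G-surface is a coordinate surface of a unique Guichard net. For smooth G-surfaces this fails, and we give necessary and sufficient conditions. They rest on a regularity theorem: a smooth Guichard net is real analytic in one of its coordinates. Locally, smooth Guichard nets are parametrized by four analytic and two smooth functions of one variable.
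\end{minipage}
\end{center}

\section{Introduction}

\noindent A Guichard net is a triply orthogonal system whose metric $H_1^2dx^2+H_2^2dy^2+H_3^2dz^2$ satisfies $H_1^2+H_2^2=H_3^2$. These nets are the curvature line coordinates of generic conformally flat hypersurfaces in $4$-space \cite{HJ}, and they are governed by an integrable system \cite{DT1,DT2}.

In \cite[Thm.\,4.1]{Sz}, Szewieczek showed that every Guichard net is a \emph{G-system}: it has two Combescure transforms, an associated and a dual system, whose principal curvatures satisfy a quadratic relation with its own. In particular, its coordinate surfaces belong to Calapso's class of \emph{G-surfaces}. This raises two questions. Which other G-systems are there, and which G-surfaces occur in a Guichard net? In this paper we answer both.

\medskip

The general local existence results known to us concern real analytic nets. By the Cartan--K\"ahler theorem these depend on six functions of one variable \cite{DT1}. Burstall, Hertrich-Jeromin and Suyama \cite{BHS} construct Guichard nets from certain analytic metrics of curvature $-1$ with the Cauchy--Kovalevskaya theorem. Closest to our second question is Suyama's characterization \cite[Main Thm.\,2]{Su} of the generic analytic surfaces in $S^3$ that evolve, in the direction of $z$, into the Gauss map of a conformally flat hypersurface. We work with smooth surfaces in any of the three coordinate families, and there a new obstruction appears.

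\medskip

Section~\ref{sec_systems} settles the first question by an elementary argument. Up to reparametrization, the G-systems are exactly the Guichard nets, and the associated and dual systems found in \cite{Sz} are the only ones.

In Section~\ref{sec_regularity} we prove that \emph{every smooth Guichard net is real analytic in $z$}. We then parametrize all germs of smooth Guichard nets by four analytic and two arbitrary smooth functions of one variable. As a by-product, the curvature lines of the middle principal curvature of a smooth generic conformally flat hypersurface are analytic curves.

Section~\ref{sec_surfaces} answers the second question. A coordinate surface is necessarily a \emph{regular} G-surface, of indefinite kind if it contains $z$-lines and of definite kind otherwise. We show that a smooth indefinite G-surface extends to a Guichard net if and only if a single curvature line, together with one metric coefficient along it, is analytic. A smooth definite G-surface extends if and only if an explicit power series converges. The extension is unique, and for analytic regular G-surfaces it always exists. Moulding surfaces show that these conditions cannot be dropped: some smooth regular G-surfaces lie in no Guichard net, however they are parametrized.

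\medskip

Two classical ideas are used. The first is to study an elliptic problem through a hyperbolic one in the complex domain, which is due to Lewy \cite{Le} (see also \cite{Ga}). The second is Darboux's treatment of overdetermined systems with data on transversal submanifolds \cite{Da}. As in \cite{BJK}, we solve part of the equations by Picard iteration and recover the others from the integrability conditions.

\section{Preliminaries}

\noindent\textit{Agreement.} All maps are smooth, and analytic means real analytic. We write $(x_1,x_2,x_3)=(x,y,z)$ and $(\eps_1,\eps_2,\eps_3)=(1,1,-1)$. Unless stated otherwise, $(i,j,k)$ is any permutation of $(1,2,3)$. The imaginary unit is $\ii$.

\subsection{Triply orthogonal systems and Guichard nets}
A triply orthogonal system $f$ has Lam\'e coefficients $H_i>0$, an orthonormal frame $N_i$ and rotational coefficients $\beta_{ij}$, related by
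\begin{equation}\label{frame}
\begin{gathered}
\partial_if=H_iN_i,\qquad \partial_iH_j=\beta_{ij}H_i,\\
\partial_jN_i=\beta_{ij}N_j,\qquad \partial_iN_i=-\beta_{ji}N_j-\beta_{ki}N_k .
\end{gathered}
\end{equation}
The integrability conditions are Lam\'e's equations
\begin{equation}\label{lame}
\partial_k\beta_{ij}=\beta_{ik}\beta_{kj},\qquad
\partial_i\beta_{ij}+\partial_j\beta_{ji}+\beta_{ki}\beta_{kj}=0 .
\end{equation}
The surfaces $x_i=const$ have principal curvatures $\kappa_{ij}=-\beta_{ij}/H_j$. A \emph{Combescure transform} $\hat f$ is given by $\partial_i\hat f=\hat H_iN_i$, where $\partial_i\hat H_j=\beta_{ij}\hat H_i$. The functions $\hat H_i$ may vanish. In terms of $h_i=\hat H_i/H_i$ the condition reads
\begin{equation}\label{comb}
\partial_ih_j=(h_i-h_j)\,\partial_i\ln H_j .
\end{equation}

For a \emph{Guichard net} we have $\sum\eps_iH_i^2=0$, and hence
\begin{equation}\label{diffG}
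\eps_i\partial_iH_i+\eps_j\beta_{ij}H_j+\eps_k\beta_{ik}H_k=0 .
\end{equation}
Applying $\partial_j$, and using only equations that do not contain $\partial_k$, gives
\begin{equation}\label{compat}
H_j\big(\eps_i\partial_i\beta_{ji}+\eps_j\partial_j\beta_{ij}+\eps_k\beta_{ik}\beta_{jk}\big)
+\eps_kH_k\big(\partial_j\beta_{ik}-\beta_{ij}\beta_{jk}\big)=0 .
\end{equation}
Therefore
\begin{equation}\label{third}
\eps_i\partial_i\beta_{ji}+\eps_j\partial_j\beta_{ij}+\eps_k\beta_{ik}\beta_{jk}=0 .
\end{equation}
We call the twelve equations \eqref{lame} and \eqref{third} the \emph{Guichard equations}. The six among them that do not contain $\partial_k$ are the \emph{tangential equations} of the planes $x_k=const$.

Conversely, let $\beta$ be a real solution of the Guichard equations. Then \eqref{frame} and \eqref{diffG} form a completely integrable linear system for $(f,N,H)$, and $\sum\eps_iH_i^2$ is constant along its solutions. So $\beta$ and admissible initial values at a point determine a unique germ of a Guichard net (cf.\,\cite{DT2}).

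\subsection{G-surfaces}
A surface with metric $H_1^2dx^2+H_2^2dy^2$ in curvature line coordinates has the \emph{point equation}
\[
\partial_{xy}\theta=\partial_y\ln H_1\,\partial_x\theta+\partial_x\ln H_2\,\partial_y\theta .
\]
By \cite[Prop.\,3.2]{Sz}, it is a G-surface if and only if, in suitable curvature line coordinates, $\sqrt{H_2^2+\eps H_1^2}$ solves this equation for some $\eps\in\{0,\pm1\}$. On a coordinate surface of a Guichard net this solution is the third Lam\'e coefficient \cite[Thm.\,4.1]{Sz}. Thus $\eps\neq0$, and the solution has no zeros. We name the coordinates accordingly.

\begin{defi}
A surface $f_0(x_i,x_j)$ in curvature line coordinates, with metric $H_i^2dx_i^2+H_j^2dx_j^2$, is a \emph{regular G-surface} if the equation $\sum\eps_lH_l^2=0$ defines a positive solution $H_k$ of its point equation. It is \emph{definite} if $k=3$, and \emph{indefinite} otherwise.

Fix a unit normal $N_k$ of $f_0$. An \emph{extension} of $f_0$ is a Guichard net $f$ with $f=f_0$ and $\partial_kf=H_kN_k$ on $x_k=0$.
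\end{defi}

Up to the reflection $x_k\mapsto-x_k$, every Guichard net that has $f_0$ as its surface $x_k=0$ is an extension. A regular G-surface determines all six rotational coefficients along itself: $\beta_{ij},\beta_{ji},\beta_{ik},\beta_{jk}$ are defined by the derivatives of $H_1,H_2,H_3$, and $\beta_{ki},\beta_{kj}$ by those of $N_k$, as in \eqref{frame}.

\begin{lem}\label{lem_reduce}
The rotational coefficients of a regular G-surface satisfy the tangential equations. Near any point, the extensions of the surface correspond bijectively to the real solutions of the Guichard equations that take these values on $x_k=0$.
\end{lem}

\begin{proof}
Three of the tangential equations are the Gauss and Codazzi equations. Two more, $\partial_j\beta_{ik}=\beta_{ij}\beta_{jk}$ and $\partial_i\beta_{jk}=\beta_{ji}\beta_{ik}$, restate the point equation for $H_k$. The last one follows from \eqref{compat}.

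Given a real solution with these values, integrate \eqref{frame} and \eqref{diffG}, starting from the values that $(f_0,N,H)$ has at the point. On $x_k=0$ the result satisfies the same total differential equations as $(f_0,N,H)$, so the two agree there.
\end{proof}

\section{G-systems}\label{sec_systems}

\noindent In this section $f$ is a triply orthogonal system on a product of three open intervals, and $\hat f$, $f^\star$ are Combescure transforms of $f$. In terms of Lam\'e coefficients (cf.\,\cite[\S5.2]{Sz}), the curvature relation of \cite[Def.\,3.10]{Sz} for the family $x_k=const$ is
\begin{equation}\label{Grel}
H_iH_j^\star+H_jH_i^\star=-2\hat H_i\hat H_j .
\end{equation}
The pair $(\hat f,f^\star)$ is \emph{non-trivial} for this family at a point if $\psi_i$ and $\psi_j$ do not both vanish there, where
\[
\psi_i:=H_iH_i^\star+\hat H_i^2 .
\]
We call $f$ a \emph{G-system} if some pair satisfies \eqref{Grel} and is non-trivial for all three families. The definition in \cite{Sz} can also be read as asking only for non-triviality for at least one family at each point. In that case we speak of a \emph{weak G-system}.

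\begin{thm}\label{thm_systems}
A triply orthogonal system is a G-system if and only if it becomes a Guichard net after a permutation of the coordinates and a reparametrization $x_i\mapsto\tilde x_i(x_i)$. The new coordinates can be chosen so that, up to the sign of $\hat f$, the given pair consists of an associated system and its dual system as constructed in \cite[\S4]{Sz}.

The weak G-systems are the G-systems together with the systems that contain a family of totally umbilic coordinate surfaces.
\end{thm}

\begin{proof}
Guichard nets are G-systems, with $\psi_i=\eps_i$, by \cite[\S4]{Sz}. For the converse we use a Lorentzian point of view, as in \cite{DT2}. Equip $\R^3$ with the quadratic form $(a,b,c)\mapsto ac+b^2$ of signature $(2,1)$, and put
\[
v_i:=(H_i,\hat H_i,H_i^\star)\neq0 .
\]
Then $\partial_iv_j=\beta_{ij}v_i$ and $\langle v_i,v_i\rangle=\psi_i$, while \eqref{Grel} says that $\langle v_i,v_j\rangle=0$. It follows that $\psi_i$ depends on $x_i$ only.

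If two of the $\psi_i$ are non-zero at a point, then so is the third, because the orthogonal complement of a non-degenerate plane is a non-degenerate line. Changing one coordinate at a time, we see that all three are then non-zero everywhere. Exactly one of them is negative. After a permutation and the substitution $d\tilde x_i=|\psi_i|^{1/2}dx_i$ we have $\psi_i=\eps_i$, so that $(v_1,v_2,v_3)$ is an orthonormal basis. The null vector $e=(0,0,2)$ satisfies $\langle e,v_i\rangle=H_i$. Hence $\sum\eps_iH_i^2=\langle e,e\rangle=0$.

Moreover, \eqref{Grel} gives
\[
(H_i\hat H_j-H_j\hat H_i)^2=\psi_iH_j^2+\psi_jH_i^2=H_k^2 .
\]
So $h_j-h_i=s_k\eps_kH_k/(H_iH_j)$ for cyclic $(i,j,k)$, with signs $s_k$. Summing these relations gives $\sum s_k\eps_kH_k^2=0$, which forces $s_1=s_2=s_3$. Thus $\pm\hat f$ is an associated system by \cite[Thm.\,4.3]{Sz}. The relation $\psi_i=\eps_i$ is the formula $h_i^\star=-h_i^2+\eps_i/H_i^2$ for its dual system.

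For a weak G-system, the only other possibility is that $\psi_2=\psi_3=0$ identically and $\psi_1$ has no zeros, up to a permutation. The orthogonal null vectors $v_2,v_3$ are then proportional, say $v_j=H_j(1,h,-h^2)$ for $j=2,3$. From $\langle v_1,v_2\rangle=0$ we get $\psi_1=H_1^2(h_1-h)^2$, so $h_1\neq h$. By \eqref{comb},
\[
\partial_xh=-(h_1-h)H_1\kappa_{1j}\qquad(j=2,3),
\]
and hence $\kappa_{12}=\kappa_{13}$.

Conversely, if $\kappa_{12}=\kappa_{13}$, this function depends on $x$ only. Choose $h(x)$ with $h'=-\kappa_{12}$ and put
\[
h_1=h+\frac1{H_1},\quad h_2=h_3=h,\qquad
h_1^\star=-h^2-\frac{2h}{H_1},\quad h_2^\star=h_3^\star=-h^2 .
\]
Both triples satisfy \eqref{comb}, the relations \eqref{Grel} hold, and $\psi_1=1$.
\end{proof}

In general it is enough to impose \eqref{Grel} on one family:

\begin{prop}
Suppose that $\beta_{31}\beta_{32}\neq0$ and $\partial_{xy}\ln|\beta_{31}/\beta_{32}|\neq0$ on a dense set. If \eqref{Grel} holds for the surfaces $z=const$, then it holds for all three families.
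\end{prop}

\begin{proof}
Differentiating $\langle v_1,v_2\rangle=0$ with respect to $z$ shows that $\langle v_1,v_3\rangle=\mu\beta_{31}$ and $\langle v_2,v_3\rangle=-\mu\beta_{32}$ for some function $\mu$, wherever $\beta_{31}\beta_{32}\ne0$. Hence $\partial_z\psi_1=2\mu\beta_{31}^2$ and $\partial_z\psi_2=-2\mu\beta_{32}^2$. Also $\partial_y\psi_1=\partial_x\psi_2=0$. So $\partial_{xy}\ln|\beta_{31}/\beta_{32}|$ vanishes on the open set where $\mu\neq0$, and this set must be empty.
\end{proof}

\begin{rem}
It is not enough that all coordinate surfaces be G-surfaces. Confocal quadrics are isothermic, hence G-surfaces \cite[\S3.2]{Sz}. In elliptic coordinates, a Guichard condition after reparametrization would read
\[
\sum_iA_i(x_i)(x_i-x_j)(x_i-x_k)=0
\]
with non-vanishing functions $A_i$. Applying $\partial_x\partial_y\partial_z$ shows that the $A_i$ are affine. The coefficients of $x_i^3$ and $x_i^2$ then give $A_i=0$. We do not classify the systems that merely consist of G-surfaces.
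\end{rem}

\section{Regularity of Guichard nets}\label{sec_regularity}

\noindent We now allow complex-valued solutions of the Guichard equations. A function is called \emph{analytic in $z$} if it extends locally to a smooth function of $(x,y,z)\in\R^2\times\C$ that is holomorphic in $z$.

Put $(\delta_1,\delta_2,\delta_3)=(\partial_x,\partial_y,\ii\partial_z)$, and let $B_{ij}=\beta_{ij}$ for $j\neq3$ and $B_{i3}=\ii\beta_{i3}$. The Guichard equations become
\begin{equation}\label{B}
\begin{gathered}
\delta_kB_{ij}=B_{ik}B_{kj},\\
\delta_iB_{ij}+\delta_jB_{ji}+B_{ki}B_{kj}=0,\qquad
\delta_iB_{ji}+\delta_jB_{ij}+B_{ik}B_{jk}=0 .
\end{gathered}
\end{equation}
The same equations in real variables $(x,y,t)$, with $\delta_3=\partial_t$, will be called the \emph{hyperbolic system}. For solutions that are analytic in the third variable, the substitution $z=\ii t$ carries each system into the other.

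\subsection{A Goursat problem}
In this subsection $(x_1,x_2,x_3)=(x,y,t)$. For cyclic $(i,j,k)$ define
\begin{gather*}
\gamma_{ij}=\gamma_{ji}:=B_{ij}+B_{ji},\qquad \gamma_{0k}=\gamma_{k0}:=B_{ij}-B_{ji},\\
D_0:=\delta_1+\delta_2+\delta_3,\qquad D_k:=\delta_k-\delta_i-\delta_j ,
\end{gather*}
and write $|B|:=\max|\gamma_{ab}|$. Sums and differences of the equations \eqref{B} give
\begin{align*}
2(\delta_i+\delta_j)\gamma_{ij}&=\gamma_{0i}\gamma_{0j}-\gamma_{ik}\gamma_{jk},&
2\delta_k\gamma_{ij}&=\gamma_{0i}\gamma_{0j}+\gamma_{ik}\gamma_{jk},\\
2(\delta_i-\delta_j)\gamma_{0k}&=\gamma_{0i}\gamma_{ik}-\gamma_{0j}\gamma_{jk},&
2\delta_k\gamma_{0k}&=-\gamma_{0i}\gamma_{ik}-\gamma_{0j}\gamma_{jk}.
\end{align*}
Thus \eqref{B} is equivalent to
\begin{equation}\label{egorov}
D_c\gamma_{ab}=\gamma_{ac}\gamma_{cb}\qquad\text{for distinct } a,b,c\in\{0,1,2,3\}.
\end{equation}
Since $\sum D_c=0$, this is the Darboux--Egorov system in four variables. It prescribes the derivatives of $\gamma_{ab}$ along the level planes of a linear form $\ell_{ab}$, namely $\ell_{ij}=x_i-x_j$ and $\ell_{0k}=x_i+x_j$.

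We prescribe the pair $B_{ij},B_{ji}$ on the $x_i$-axis or on the $x_j$-axis, in one of three ways:
\begin{itemize}
\item[(A)] $B_{13},B_{31}$ on the $x$-axis, and the other four functions on the $y$-axis;
\item[(B)] $B_{13},B_{31}$ on the $t$-axis, and the other four functions on the $y$-axis;
\item[(C)] $B_{12},B_{21}$ on the $y$-axis, and the other four functions on the $t$-axis.
\end{itemize}
The domain is the convex body
\[
\Omega=\{\,|x\pm y|\le r,\ \ |y\pm t|\le r,\ \ |x\pm t|\le\rho\,\},
\]
where $\rho=r$ in cases (A) and (C), while any $\rho\in(0,r]$ is allowed in case (B).

\begin{lem}\label{lem_goursat}
Let data of type \emph{(A)}, \emph{(B)} or \emph{(C)} be given, possibly depending smoothly on a parameter in a compact interval. Suppose that the prescribed values of the $\gamma_{ab}$ in $\Omega$ are bounded by $M$, and that $16rM\le1$.
\begin{itemize}
\item[(i)] The hyperbolic system has a solution on $\Omega$ with these data, which is jointly smooth in $(x,y,t)$ and the parameter. Any other solution with these data agrees with it near the origin. A solution on $\Omega$ of the system linearized at it vanishes if its data vanish.
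\item[(ii)] In case \emph{(A)}, suppose that the data come from a solution $B^0$ of the tangential equations on $\Omega\cap\{t=0\}$ with $|B^0|\le M$. Then the solution equals $B^0$ on this set.
\item[(iii)] In case \emph{(C)}, if the data on the $t$-axis are analytic, then the solution is analytic in $t$ near the origin. In cases \emph{(A)} and \emph{(C)}, if all data are analytic, then so is the solution near the origin.
\end{itemize}
\end{lem}

\begin{proof}
Let $\{a,b,c,d\}=\{0,1,2,3\}$. Denote by $g_{ab}$ the data of $\gamma_{ab}$, and by $\pi=\pi_{ab}$ the projection along $\ker\ell_{ab}$ onto the axis that carries them. In each of the three cases $\pi(\Omega)\subset\Omega$. Hence, for $s\in[0,1]$, the linear maps
\[
p\mapsto p_s:=\pi p+s(p-\pi p)
\]
send $\Omega$ into itself. Write $p-\pi p=\xi D_c+\eta D_d$. The coefficients have the form $\frac12(\pm x_m\pm x_n)$, so $|\xi|,|\eta|\le r$ on $\Omega$. With $P=\gamma_{ac}\gamma_{cb}$ and $Q=\gamma_{ad}\gamma_{db}$, every solution satisfies
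\begin{equation}\label{integral}
\gamma_{ab}(p)=g_{ab}(\pi p)+\int_0^1\big(\xi P(p_s)+\eta Q(p_s)\big)\,ds .
\end{equation}
The right-hand side defines an operator $T$ on the continuous functions with $|B|\le2M$. It preserves this set, since $M+8rM^2\le2M$, and its Lipschitz constant is at most $8rM\le\frac12$. So $T$ has a unique fixed point. The same estimate proves the assertion on the linearized system and, on a smaller domain, uniqueness near the origin.

To prove smoothness, measure derivatives of order $n$ by their supremum on vectors from $\Omega$, or from $\Omega\times[-1,1]$ if there is a parameter. Composition with $p\mapsto p_s$ does not increase this norm. By the product rule,
\[
\|d^n(T\gamma)\|\le C_n+\tfrac12\|d^n\gamma\|,
\]
where $C_n$ depends only on the data and on bounds for the derivatives of $\gamma$ of order less than $n$. By induction, the iterates $T^m(0)$ are bounded in every $C^n$-norm. Their uniform limit is therefore smooth.

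Next we show that the fixed point solves \eqref{egorov}. Put $E^c_{ab}:=D_c\gamma_{ab}-\gamma_{ac}\gamma_{cb}$. On a level plane of $\ell_{ab}$ the point $\pi p$ is fixed, and $D_c=\partial_\xi$, $D_d=\partial_\eta$. Differentiating \eqref{integral} with respect to $\xi$ gives
\[
E^c_{ab}(p)=\eta\int_0^1s\,(D_cQ-D_dP)(p_s)\,ds .
\]
The cubic terms in the integrand cancel, leaving
\[
D_cQ-D_dP=E^c_{ad}\gamma_{db}+\gamma_{ad}E^c_{db}-E^d_{ac}\gamma_{cb}-\gamma_{ac}E^d_{cb}.
\]
Hence $\|E\|\le4rM\|E\|\le\frac14\|E\|$, and $E=0$. This proves (i).

In case (A), the segments $p_s$ stay in the plane $t=0$ whenever $p$ lies in it. So $T$ restricts to a contraction on functions on $\Omega\cap\{t=0\}$. The tangential equations show that $B^0$ is its fixed point, which proves (ii).

For (iii), decrease $r$ and let $t$, or all three variables, be complex in the definition of $\Omega$. The projections preserve this larger set, and the estimates for $T$ and its derivatives are unchanged. All iterates are holomorphic in the complex variables, hence so is their limit.
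\end{proof}

\subsection{Analyticity in the third coordinate}
We now apply Lewy's method, with $z$ as the parameter.

\begin{thm}\label{thm_analytic}
Every smooth solution of the Guichard equations is analytic in $z$. For a smooth Guichard net, $f$, $N_i$ and $H_i$ are analytic in $z$.
\end{thm}

\begin{proof}
We work near the origin. For each small $z$, the function $B(\cdot,\cdot,z)$ satisfies the tangential equations that do not contain $\delta_3$. Case (A) of Lemma~\ref{lem_goursat} gives a smooth family $\tilde B(x,y,t;z)$ of solutions of the hyperbolic system with $\tilde B(x,y,0;z)=B(x,y,z)$. Put
\[
w:=\partial_t\tilde B-\ii\partial_z\tilde B .
\]
The other six equations in \eqref{B} express $\delta_3B$ through $B$ and its derivatives in $x$ and $y$. They hold for $\tilde B$ with $\delta_3=\partial_t$, and for $B$ with $\delta_3=\ii\partial_z$. Hence $w=0$ on $t=0$. Since \eqref{B} has constant coefficients, $w$ solves the linearized system. By Lemma~\ref{lem_goursat}(i), $w$ vanishes identically. This is the Cauchy--Riemann equation for $\tilde B$ as a function of $z+\ii t$.

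Finally, by \eqref{frame} and \eqref{diffG}, the functions $(f,N,H)$ solve ordinary differential equations in $z$. These are linear for $N$ and $H$, with coefficients analytic in $z$, and $f$ is then obtained by a quadrature.
\end{proof}

\begin{cor}\label{cor_unique}
Two solutions of the Guichard equations that agree on a coordinate plane near a point agree on a neighbourhood of that point. In particular, a solution that is real on a coordinate plane is real near it, and the extension of a regular G-surface is unique as a germ.
\end{cor}

\begin{proof}
Take the point as the origin. Both solutions are analytic in $z$, so we may put $z=\ii t$. If the plane is $z=0$, the resulting solutions of the hyperbolic system have the same data (A). If it is $x=0$, they have the same data (C), and the plane $y=0$ is treated by symmetry. So they agree by Lemma~\ref{lem_goursat}(i), and the identity theorem gives the first claim. For the second, compare a solution with its complex conjugate. The third follows from Lemma~\ref{lem_reduce}.
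\end{proof}

The next result describes all smooth Guichard nets locally. It also shows that Theorem~\ref{thm_analytic} has no analogue for $x$ or $y$.

\begin{thm}\label{thm_moduli}
Up to Euclidean motions, the germs of smooth Guichard nets at the origin correspond bijectively to the following real data:
\begin{itemize}
\item four analytic germs $\beta_{13},\beta_{31},\beta_{23},\beta_{32}$ on the $z$-axis;
\item two smooth germs $\beta_{12},\beta_{21}$ on the $y$-axis;
\item two positive numbers $H_1(0)$ and $H_2(0)$.
\end{itemize}
The net is analytic if and only if the two germs on the $y$-axis are analytic.
\end{thm}

\begin{proof}
By Theorem~\ref{thm_analytic}, every net yields such data. Conversely, continue the given data from the $z$-axis to $z=\ii t$ and solve problem (C). By Lemma~\ref{lem_goursat}(iii) the solution is analytic in $t$, so $t=-\ii z$ gives a solution of the Guichard equations with the given data. As in the proof of Corollary~\ref{cor_unique}, it is unique among complex-valued solutions, and therefore real. Now integrate \eqref{frame} and \eqref{diffG}. The last statement also follows from Lemma~\ref{lem_goursat}(iii).
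\end{proof}

\begin{cor}
On a smooth conformally flat hypersurface in $S^4$ with three distinct principal curvatures, the curvature lines of the middle principal curvature are analytic curves.
\end{cor}

\begin{proof}
By \cite[\S\S2,\,3]{DT1}, the hypersurface is locally the projection of a map $F=\sum\pm H_iu_i$ into the light cone of $\R^{5,1}$. Here the $H_i$ are the Lam\'e coefficients of a Guichard net. The $u_i$ are columns of a frame $\Psi$ for which the entries of $\Psi^{-1}\partial_z\Psi$ are constants or constant multiples of the $\beta_{ij}$. By Theorem~\ref{thm_analytic}, $\Psi$ and $F$ are analytic in $z$. The $z$-lines belong to the middle principal curvature \cite[Introduction]{BHS}.
\end{proof}

\section{Coordinate surfaces of Guichard nets}\label{sec_surfaces}

\noindent We can now decide which regular G-surfaces have an extension. By Corollary~\ref{cor_unique}, extensions that exist near every point of a surface fit together on a neighbourhood of the whole surface.

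\subsection{Indefinite G-surfaces}
By symmetry we may take the coordinates to be $(y,z)$, so that $H_1=\sqrt{H_3^2-H_2^2}$. The criterion involves only one curvature line.

\begin{thm}\label{thm_indefinite}
Let $f_0:I\times J\to\R^3$ be a smooth indefinite G-surface, where $I$ and $J$ are open intervals, and let $y_0\in I$. Then the following are equivalent:
\begin{itemize}
\item[(i)] $f_0$ extends to a Guichard net on a neighbourhood of $\{0\}\times I\times J$.
\item[(ii)] The curve $z\mapsto f_0(y_0,z)$ and the function $z\mapsto H_2(y_0,z)$ are analytic.
\item[(iii)] The functions $z\mapsto\beta_{13}(y_0,z)$ and $z\mapsto\beta_{31}(y_0,z)$ are analytic.
\end{itemize}
\end{thm}

\begin{proof}
Theorem~\ref{thm_analytic} shows that (i) implies (ii). If (ii) holds, then $H_3$, $N_3$ and $H_1$ are analytic along the curve. So is $N_1$, because $\partial_zN_1=-(N_1,\partial_zN_3)N_3$. Since $\beta_{13}=(\partial_zN_1,N_3)$ and $\beta_{31}=\partial_zH_1/H_3$, we obtain (iii).

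Assume (iii). Fix $z_0\in J$ and move $(y_0,z_0)$ to the origin. Choose $M$ and $r$ with $16rM\le1$ such that $|B|<M$ on the square $|y|,|z|\le r$ in $I\times J$. The functions $B_{13}(0,\cdot)$ and $B_{31}(0,\cdot)$ continue holomorphically. Choose $\rho\le r$ so small that these continuations are defined on the disc of radius $2\rho$, with $|B_{31}\pm B_{13}|\le M$ there. For each $|z|\le\rho$, solve problem (B) with the data
\[
B_{13}(0,z+\ii t),\ B_{31}(0,z+\ii t)\ \text{ on the $t$-axis},
\]
and with the other four components of $B(y,z)$ on the $y$-axis. Call the solution $\tilde B(x,y,t;z)$.

The equations $\partial_yB_{13}=B_{12}B_{23}$ and $\partial_yB_{31}=B_{32}B_{21}$ hold for both $B$ and $\tilde B$. Hence all six components satisfy $\tilde B(0,y,0;z)=B(y,z)$. Consider again $w=\partial_t\tilde B-\ii\partial_z\tilde B$. The remaining four tangential equations of the plane $x=0$ express $\delta_3B_{12}$, $\delta_3B_{21}$, $\delta_3B_{23}$ and $\delta_3B_{32}$ through $B$ and $\partial_yB$. So these four components of $w$ vanish on the $y$-axis. The other two vanish on the $t$-axis, because their data are holomorphic in $z+\ii t$. By Lemma~\ref{lem_goursat}(i), $w=0$.

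Consequently $\tilde B(x,y,0;z)$ solves \eqref{B} with $\delta_3=\ii\partial_z$. It gives a solution of the Guichard equations that has the prescribed values on $x=0$ and is real by Corollary~\ref{cor_unique}. By Lemma~\ref{lem_reduce}, $f_0$ extends near every point $(y,z_0)$ with $|y-y_0|<r$.

By Theorem~\ref{thm_analytic}, the functions $\beta_{13}$ and $\beta_{31}$ are then analytic along the $z$-lines near these points, and we can repeat the argument there. The step $r$ depends only on a local bound for $|B|$, and not on the radius of convergence. It can therefore be chosen uniformly along a compact segment of $I\times\{z_0\}$. Finitely many steps reach any point of this line, which proves (i).
\end{proof}

\subsection{Definite G-surfaces}
Here the analytic direction is transversal to the surface $f_0(x,y)$. The Guichard equations that contain $\partial_z$ read, for $\{j,k\}=\{1,2\}$,
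\begin{equation}\label{evolution}
\begin{gathered}
\partial_z\beta_{jk}=\beta_{j3}\beta_{3k},\\
\partial_z\beta_{j3}=\partial_j\beta_{3j}+\beta_{jk}\beta_{3k},\qquad
\partial_z\beta_{3j}=-\partial_j\beta_{j3}-\beta_{kj}\beta_{k3}.
\end{gathered}
\end{equation}
They have a unique formal solution $\sum_{n\ge0}b_n(x,y)z^n$ for which $b_0$ consists of the rotational coefficients of $f_0$. Each $b_n$ is computed recursively from the surface by differentiation and multiplication. On the other hand, by case (A) of Lemma~\ref{lem_goursat}, near any point the hyperbolic system has a unique smooth solution $\tilde B(x,y,t)$ that agrees with the functions $B$ of the surface on $t=0$.

\begin{thm}\label{thm_definite}
Let $f_0$ be a smooth definite G-surface and let $p$ be a point of its domain. Then the following are equivalent:
\begin{itemize}
\item[(i)] $f_0$ extends to a Guichard net near $p$.
\item[(ii)] There is a constant $C$ such that $|b_n|\le C^{n+1}$ for all $n$ on a fixed neighbourhood of $p$.
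\item[(iii)] The function $t\mapsto\tilde B(p,t)$ is analytic near $t=0$.
\end{itemize}
\end{thm}

\begin{proof}
Take $p$ as the origin. If (i) holds, the $b_n$ are the Taylor coefficients in $z$ of the rotational coefficients of the net. So (ii) follows from Theorem~\ref{thm_analytic} and Cauchy's estimates.

If (ii) holds, the series converges to a continuous function that is holomorphic in $z$. For the components with indices $j3$ and $3j$, the recursion \eqref{evolution} gives geometric bounds for $\partial_jb_n$ as well. Hence these components of the sum are continuously differentiable in $(x_j,z)$, and the sum solves \eqref{evolution}. After the substitution $z=\ii t$, these equations express
\[
\partial_tB_{12},\qquad\partial_tB_{21},\qquad(\partial_t\pm\partial_j)(B_{j3}\pm B_{3j})\quad(j=1,2)
\]
as quadratic polynomials in $B$. They are also satisfied by $\tilde B$, with the same values on $t=0$. Integrate them along the indicated lines in a small region $\max(|x|,|y|)+|t|\le r$. Gronwall's inequality shows that the two solutions coincide, which gives (iii).

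If (iii) holds, then $\tilde B$ solves problem (C) with analytic data on the $t$-axis. By Lemma~\ref{lem_goursat}(i) and (iii), it is analytic in $t$ near the origin. Putting $t=-\ii z$ gives a solution of the Guichard equations with the prescribed values on $z=0$. It is real by Corollary~\ref{cor_unique}, and Lemma~\ref{lem_reduce} gives (i).
\end{proof}

This criterion is less explicit than Theorem~\ref{thm_indefinite}, and we do not know a reformulation in terms of the analyticity of curves on the surface. For an analytic surface, however, $\tilde B$ is analytic by Lemma~\ref{lem_goursat}(iii). Together with \cite[Thm.\,4.1]{Sz} and Theorem~\ref{thm_indefinite}, we obtain:

\begin{cor}\label{cor_analytic}
An analytic parametrized surface is a coordinate surface of a Guichard net if and only if it is a regular G-surface. The germ of the net along the surface is unique up to reversal of the transversal coordinate.
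\end{cor}

\subsection{Example: moulding surfaces}
The preceding criteria refer to fixed coordinates, and a surface may be a G-surface in several ways. We show that Corollary~\ref{cor_analytic} fails for smooth surfaces even if all parametrizations are allowed.

Let $\Gamma(s)$ be a curve in a plane with unit normal $e$, parametrized by arc length. Let $\nu$ be its unit normal in that plane, with $\nu'=k\Gamma'$. Let $(u(v),\bar u(v))$ be a second plane curve, parametrized by arc length and passing through $0$ at $v=0$. The \emph{moulding surface}
\[
f_0(s,v)=\Gamma(s)+u(v)\nu(s)+\bar u(v)e
\]
is given in curvature line coordinates and has the metric $(1+uk)^2ds^2+dv^2$. Its curvature lines through the origin are the \emph{directrix} $v=0$ and the \emph{profile} $s=0$.

\begin{prop}
Suppose that $k(0)\neq0$ and that the origin is not an umbilic. Then, near the origin, the moulding surface can be parametrized both as a definite and as an indefinite G-surface. It is a coordinate surface of some Guichard net near the origin if and only if its directrix or its profile is an analytic curve there.
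\end{prop}

\begin{proof}
For a constant $c\notin\{0,k(0)^{-2}\}$ we have the identity
\begin{equation}\label{mould}
\frac{c\,(1+uk)^2}{1-ck^2}+(u^2-c)=\frac{(u+ck)^2}{1-ck^2}.
\end{equation}
The function $K=(u+ck)\,|1-ck^2|^{-1/2}$ does not vanish near the origin. The quotient $\partial_sK/(1+uk)$ is independent of $v$, which means that $K$ solves the point equation. Introduce new coordinates by
\[
d\tilde s=\big|(1-ck^2)/c\big|^{1/2}ds,\qquad d\tilde v=|u^2-c|^{-1/2}dv .
\]
The two terms on the left of \eqref{mould} are then, up to sign, the coefficients of the metric. So $f_0$ is a regular G-surface. It is
\begin{itemize}
\item indefinite with $z=\tilde v$ if $c<0$;
\item indefinite with $z=\tilde s$ if $0<c<k(0)^{-2}$;
\item definite if $c>k(0)^{-2}$.
\end{itemize}
If the profile is analytic, condition (ii) of Theorem~\ref{thm_indefinite} holds in the first case. If the directrix is analytic, it holds in the second.

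Conversely, let the surface be a coordinate surface of a Guichard net. If it belongs to the family $x=const$ or $y=const$, then the $z$-line through the origin is the directrix or the profile. This line is analytic by Theorem~\ref{thm_analytic}.

Suppose that it is the surface $z=0$. We may assume that the $y$-lines are the curves $s=const$. These are geodesics, so $\beta_{12}=0$ on $z=0$. The Gauss equation then gives
\[
B_{12}(0,y,0)=0,\qquad
B_{21}(0,y,0)=B_{21}(0)-y\int_0^1(B_{31}B_{32})(0,\sigma y,0)\,d\sigma .
\]
Put $z=\ii t$ and insert these expressions for the data on the $y$-axis into the equations \eqref{integral} of case (C). We obtain a closed system of integral equations. Its only free data are a constant and the functions on the $t$-axis, which are analytic by Theorem~\ref{thm_analytic}. For small $r$ this system is again a contraction, both on $\Omega$ and on its complexification in all three variables, and it preserves holomorphy. Hence $B$ is analytic. By Theorem~\ref{thm_moduli} the net is analytic, and so are both the directrix and the profile.
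\end{proof}

In particular, if neither curve is analytic at the origin, we obtain a smooth regular G-surface that is not a coordinate surface of any Guichard net near that point.

\end{document}
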